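\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{Dimensional reduction by averaging over radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Helmuth's dimensional reduction formula expresses the volume of the
  $(d+2)$-dimensional polymers of a central hyperplane arrangement in
  terms of $d$-dimensional Mayer coefficients. It generalizes the
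  Brydges--Imbrie formula for hard spheres. This article gives a short,
  self-contained proof. If the squared radii are independent
  exponential random variables, then both sides average to Gaussian
  integrals, and these agree by the Cauchy--Binet formula. The proof
  needs no invariance lemma, no supersymmetry, and no smoothing of the
  hard core.

  It covers real and complex arrangements with arbitrary radii. The law
  of projected polymers and the M\'esz\'aros--Postnikov volume formula
  are corollaries.

  \smallskip
  \noindent\textbf{Keywords.} Branched polymers, dimensional reduction,
  hyperplane arrangements, Mayer expansion, Laplace transform.
\end{abstract}

\maketitle

\section{Dimensional reduction and random radii}

\subsection{Introduction}

Brydges and Imbrie~\cite{BI} proved that the pressure of hard spheres in
$\R^{d}$ is, after a change of variable, the generating function of
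branched polymers in $\R^{d+2}$. Helmuth~\cite{H} showed that this is one
instance of a formula valid for every central essential hyperplane
arrangement, with hard spheres corresponding to the braid arrangement.
The purpose of this article is to prove Helmuth's formula by a direct
calculation.

The calculation starts from the observation that a Gaussian is an
average of hard cores:
\begin{equation}
  \label{eq:idea}
  \int_{0}^{\infty}\ind{|v|^{2}\leq t}\,ae^{-at}\,dt=e^{-a|v|^{2}},
  \qquad a>0.
\end{equation}
We give each hyperplane its own squared radius $t$ and average in this
way. Hard cores become Gaussian weights, and so do tangency constraints.
The two extra dimensions then contribute the reciprocal of a
determinant, and the sum over the possible sets of tangencies contributes
the determinant itself. Since the averages determine the functions being
averaged, the formula follows.

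\subsubsection{Related literature}

There are two earlier approaches. The first is geometric. Kenyon and
Winkler~\cite{KW} showed that the volume of planar polymers does not
depend on the radii, by balancing the volume that flows across the
boundaries between different tangency trees. They then computed the
volume in a limit of widely separated radii. M\'esz\'aros and
Postnikov~\cite{MP} extended this invariance lemma, and the resulting
volume formula, to arrangements. Helmuth's proof slices a
$(d+2)$-dimensional polymer into planar ones, using a generalization of
Archimedes's theorem, and applies~\cite{MP} to each slice. None of these
steps is used here.

The second approach is supersymmetric, and was developed for the braid
arrangement. Brydges and Imbrie derive a forest--root formula for smooth
functions from a localization lemma, and then remove both a cutoff and a
smoothing of the hard core. Two variants of their argument are the
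closest to ours. Imbrie~\cite{I}, following Brydges and
Wright~\cite{BW}, proves the localization lemma by writing a test
function as an inverse Laplace transform, which reduces the lemma to a
Gaussian integral of differential forms. Cardy~\cite{C} writes each Mayer
function as a superposition of Gaussians and integrates over Grassmann
variables. In both variants one determinant cancels another, and that
cancellation is also the mechanism of our proof.

What is new here is the transform in the radii. Those arguments
decompose the interaction into Gaussians, and reach the discontinuous
hard core by a limit. Equation~\eqref{eq:idea} goes in the opposite
direction, and applies to hard polymers as they stand. As a result no
interaction is differentiated or approximated, no anticommuting
variables appear, and a general arrangement is no harder than the braid
arrangement. Unlike~\cite{KW}, the argument does not supply a sampling
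algorithm.

\subsubsection{Structure of this article}

Section~\ref{sec:main} states the main result and Section~\ref{sec:objects}
defines the objects in it. The proof is in Section~\ref{sec:proof}, and
Section~\ref{sec:applications} gives applications.

\subsubsection{Notation and conventions}

The field $K$ is $\R$ or $\C$. The integer $d$ is non-negative, and is
assumed to be even when $K=\C$. We write $|v|$ for the Euclidean norm of
a vector $v$ and $\cS^{d+1}$ for the unit sphere of $\R^{d+2}$. Lebesgue
measure on $\R^{0}$ is a unit point mass. Results of~\cite{H} are
numbered as in the arXiv version.

\subsection{The main result}
\label{sec:main}

A central essential arrangement $\cH$ has a polymer volume
$\vol(P_{\cH}(d+2))$ and a pressure coefficient $p^{(d)}_{\cH}$. For a
sequence $\vec\cH=(\cH_{n})_{n\geq1}$ of arrangements, put
\[
  Z^{(d+2)}_{\vec\cH}(z)=\sum_{n\geq1}\frac{z^{n}}{n!}\vol(P_{\cH_{n}}(d+2)),
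  \qquad
  p^{(d)}_{\vec\cH}(z)=\sum_{n\geq1}\frac{z^{n}}{n!}\,p^{(d)}_{\cH_{n}}.
\]

\begin{theorem}[Helmuth {\cite[Theorems~3 and~12]{H}}]
  \label{thm:main}
  Suppose that $\cH_{n}$ is a central essential arrangement in $K^{n}$
  for each $n\geq 1$. Then the following formal power series are equal:
  \[
    p^{(d)}_{\vec\cH}(z)=Z^{(d+2)}_{\vec\cH}\Big(-\frac{z}{2\pi}\Big).
  \]
\end{theorem}

The radii are all equal to $1$ in~\cite{H}, and are arbitrary here. Our
polymer volume includes a Jacobian that is missing from the definition
printed in~\cite{H}. It equals $1$ for the braid arrangement, but
Section~\ref{sec:normalization} shows that the theorem is false in
general without it.

\section{Arrangements, polymers, and Mayer coefficients}
\label{sec:objects}

\subsection{Hyperplane arrangements}

A \emph{central essential arrangement} $\cH$ in $K^{n}$ is given by
finitely many non-zero linear forms
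\[
  h_{e}(x)=\sum_{i=1}^{n}c_{ei}x_{i},\qquad e\in E,
\]
which span the dual of $K^{n}$. The hyperplanes are distinct, so no two
forms are proportional. A set $H\subset E$ is \emph{spanning} if its forms
span, and a spanning set of size $n$ is a \emph{base}. The letter $H$ will
always denote a spanning set and $S$ a base. Put
$\Delta_{S}=|\det(c_{ei})_{e\in S,\,1\leq i\leq n}|>0$.

Let $V=\R^{d}$, regarded as $\C^{d/2}$ if $K=\C$, and let
$W=\C\times V\cong\R^{d+2}$. The formula for $h_{e}$ makes sense for
coordinates $x_{i}$ in $\C$, in $V$, or in $W$. Points of $W^{n}$ are
written $x=(w,y)$ with $w\in\C^{n}$ and $y\in V^{n}$, so that
\begin{equation}
  \label{eq:pythagoras}
  |h_{e}(x)|^{2}=|h_{e}(w)|^{2}+|h_{e}(y)|^{2}.
\end{equation}
The map $x\mapsto(h_{e}(x))_{e\in S}$ from $W^{n}$ to $W^{S}$ has real
Jacobian $\Delta_{S}^{d+2}$. Indeed, it consists of $d+2$ copies of a real
matrix if $K=\R$, and of $(d+2)/2$ copies of a complex matrix, each with
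real Jacobian $\Delta_{S}^{2}$, if $K=\C$.

\subsection{Polymers}

Let $t=(t_{e})_{e\in E}$ be positive numbers, the \emph{squared radii}.
Given a base $S$ and unit vectors $u=(u_{e})_{e\in S}\in(\cS^{d+1})^{S}$,
let $x_{S}(t,u)\in W^{n}$ be the unique solution of
$h_{e}(x)=\sqrt{t_{e}}\,u_{e}$, $e\in S$. With $du$ the product of the
surface measures, define a finite measure $\mu^{t}_{S}$ on $W^{n}$ by
\begin{equation}
  \label{eq:mu}
  \int F\,d\mu^{t}_{S}
  =\Delta_{S}^{-d}\prod_{e\in S}t_{e}^{d/2}\int F(x_{S}(t,u))\,du .
\end{equation}
It depends only on the $t_{e}$ with $e\in S$.

\begin{definition}
  The \emph{polymers of type $S$} form the set
  \[
    P^{S}=\{x\in W^{n} : |h_{e}(x)|^{2}=t_{e}\text{ for }e\in S,\
    |h_{e}(x)|^{2}>t_{e}\text{ for }e\notin S\}.
  \]
  The space of \emph{$\cH$-polymers} is $P_{\cH}(d+2)=\coprod_{S}P^{S}$,
  with the measure $\vol$ that equals $\mu^{t}_{S}$ on $P^{S}$.
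\end{definition}

In polar coordinates $v=\sqrt{s}\,u$, Lebesgue measure on $\R^{d+2}$ is
$\frac12s^{d/2}\,ds\,du$. Applying this to each $v=h_{e}(x)$, $e\in S$, and
using the Jacobian $\Delta_{S}^{d+2}$, we get
\begin{equation}
  \label{eq:polar}
  \int_{(0,\infty)^{S}}\Big(\int F\,d\mu^{t}_{S}\Big)\prod_{e\in S}dt_{e}
  =2^{n}\Delta_{S}^{2}\int_{W^{n}}F(x)\,dx
\end{equation}
for every measurable $F\geq0$ on $W^{n}$.

\subsection{Mayer coefficients}

For $G\subset E$, and $v$ in $V^{n}$ or $W^{n}$, put
\[
  I^{t}_{G}(v)=\prod_{e\in G}\ind{|h_{e}(v)|^{2}\leq t_{e}}.
\]
This function has bounded support when $G$ is spanning.

\begin{definition}
  The \emph{Mayer coefficient} of a spanning set $H$ is the number
  $(-1)^{|H|}\int_{V^{n}}I^{t}_{H}(y)\,dy$. The \emph{pressure
  coefficient} $p^{(d)}_{\cH}$ is the sum of the Mayer coefficients of
  all spanning sets.
\end{definition}

\subsection{Normalization}
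\label{sec:normalization}

For unit radii, \eqref{eq:mu} gives $P^{S}$ the measure
$\Delta_{S}^{-d}\,du$, while the definition in~\cite{H} gives it $du$. The
two coincide if $d=0$, or if every $\Delta_{S}$ is $1$, as for graphical
arrangements. In general the factor is necessary. Take $d=1$ and the two
forms $x_{1}\pm x_{2}$. Then $p^{(1)}_{\cH}=2$, the area of the square
$|y_{1}\pm y_{2}|\leq1$, so Theorem~\ref{thm:main} requires the volume to
be $8\pi^{2}$. The $du$-measure of the polymers is $16\pi^{2}$, and
$\Delta_{S}=2$.

The factor is implicit in the proof in~\cite{H}, whose last step
identifies Lebesgue measure in the variables $(h_{e}(y))_{e\in S}$ with
$dy$. Also, the constant $(-2\pi)^{n}$ is misprinted on the opposite side
of the equation in Theorem~12 of~\cite{H}. We place it as Theorem~3
of~\cite{H} requires.

\section{The dimensional reduction formula}

\subsection{Proof of the formula}
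\label{sec:proof}

Fix a bounded continuous function $g\geq0$ on $V^{n}$. The case $g=1$ is
enough for Theorem~\ref{thm:main}. We first treat a single Mayer
coefficient.

\begin{lemma}
  \label{lem:key}
  For every spanning set $H$ and every $t\in(0,\infty)^{H}$,
  \begin{equation}
    \label{eq:key}
    \sum_{S\subset H}\int g(y)\,I^{t}_{H\setminus S}(x)\,d\mu^{t}_{S}(x)
    =(2\pi)^{n}\int_{V^{n}}g(y)\,I^{t}_{H}(y)\,dy .
  \end{equation}
\end{lemma}

\begin{proof}
  Call the two sides $L(t)$ and $M(t)$.

  \smallskip\noindent\emph{Step 1: the averages agree.}
  Let the $t_{e}$, $e\in H$, be independent with densities
  $a_{e}e^{-a_{e}t_{e}}$, where $a_{e}>0$. Put
  $q(v)=\sum_{e\in H}a_{e}|h_{e}(v)|^{2}$. All integrands are
  non-negative, so we may integrate in any order. By~\eqref{eq:idea},
  \[
    \E M=(2\pi)^{n}\int_{V^{n}}g(y)e^{-q(y)}\,dy<\infty .
  \]
  Consider the term of $L$ indexed by $S$. For $e\in H\setminus S$,
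  averaging over $t_{e}$ gives the factor $e^{-a_{e}|h_{e}(x)|^{2}}$, again
  by~\eqref{eq:idea}. For $e\in S$, the density of $t_{e}$ equals
  $a_{e}e^{-a_{e}|h_{e}(x)|^{2}}$ on the support of $\mu^{t}_{S}$. Hence
  \eqref{eq:polar} and~\eqref{eq:pythagoras} give
  \begin{equation}
    \label{eq:EL}
    \E L=2^{n}\Big(\sum_{S\subset H}\Delta_{S}^{2}\prod_{e\in S}a_{e}\Big)
    \Big(\int_{\C^{n}}e^{-q(w)}\,dw\Big)\int_{V^{n}}g(y)e^{-q(y)}\,dy .
  \end{equation}
  Let $A$ be the matrix $(c_{ei})_{e\in H,\,1\leq i\leq n}$. Then
  $q(w)=w^{*}Qw$, where $Q=A^{*}\operatorname{diag}(a_{e})A$ is positive
  definite because $H$ spans. The first bracket in~\eqref{eq:EL} is
  $\det Q$, by the Cauchy--Binet formula. The second is the Gaussian
  integral $\pi^{n}/\det Q$. Therefore $\E L=\E M$.

  \smallskip\noindent\emph{Step 2: $L=M$ almost everywhere.}
  This is the uniqueness of Laplace transforms. Explicitly, substitute
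  $s_{e}=e^{-t_{e}}$ and let the $a_{e}$ be positive integers. By Step~1,
  $L-M$ becomes an integrable function on $(0,1)^{H}$ that is orthogonal
  to every monomial $\prod_{e}s_{e}^{a_{e}-1}$. By the Weierstrass
  approximation theorem it vanishes almost everywhere.

  \smallskip\noindent\emph{Step 3: $L$ and $M$ are continuous.}
  Fix $t$. The sets $\{y:|h_{e}(y)|^{2}=t_{e}\}$ are null, so $M$ is
  continuous at $t$ by dominated convergence. By~\eqref{eq:mu} the same
  argument applies to $L$, provided that for each $S$ and
  $e\in H\setminus S$ the equation
  \begin{equation}
    \label{eq:tie}
    |h_{e}(x_{S}(t,u))|^{2}=t_{e}
  \end{equation}
  holds only for a null set of $u$. Write $h_{e}=\sum_{f\in S}b_{f}h_{f}$.
  As no two forms are proportional, there are distinct $j,k\in S$ with
  $b_{j},b_{k}\neq0$. Then $h_{e}(x_{S}(t,u))=b_{j}\sqrt{t_{j}}\,u_{j}+v$,
  where $v$ does not depend on $u_{j}$. Almost everywhere $v\neq0$, since
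  $v=0$ determines $u_{k}$ from the remaining variables. When $v\neq0$,
  expanding the square in~\eqref{eq:tie} confines $u_{j}$ to a real affine
  hyperplane, which meets $\cS^{d+1}$ in a null set.

  Steps~2 and~3 give $L(t)=M(t)$ for every $t$.
\end{proof}

\begin{theorem}
  \label{thm:DR}
  Let $\cH$ be a central essential arrangement in $K^{n}$. For any
  positive radii,
  \[
    \int_{P_{\cH}(d+2)}g(y)\,d\vol(x)
    =(-2\pi)^{n}\sum_{H}(-1)^{|H|}\int_{V^{n}}g(y)\,I^{t}_{H}(y)\,dy .
  \]
  In particular, $\vol(P_{\cH}(d+2))=(-2\pi)^{n}p^{(d)}_{\cH}$.
\end{theorem}

\begin{proof}
  On the support of $\mu^{t}_{S}$, the indicator function of $P^{S}$ is
  \[
    \prod_{e\in E\setminus S}\big(1-\ind{|h_{e}(x)|^{2}\leq t_{e}}\big)
    =\sum_{H\supset S}(-1)^{|H|-n}I^{t}_{H\setminus S}(x).
  \]
  Integrate against $g(y)\,d\mu^{t}_{S}(x)$, sum over $S$, and apply
  Lemma~\ref{lem:key} to each $H$.
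\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:DR}, the coefficient of $z^{n}/n!$ on either side is
  $(-2\pi)^{-n}\vol(P_{\cH_{n}}(d+2))$.
\end{proof}

\subsection{The law of the projection}

For $G\subset E$ let $\chi_{G}(0)=\sum_{H\subset G}(-1)^{|H|}$, where the
sum is over spanning sets. If $G$ spans, this is the constant term of its
characteristic polynomial, and otherwise it is $0$. The next statement is
the projection law of~\cite[Corollary~13]{H}.

\begin{corollary}
  \label{cor:projection}
  The image of $\vol$ under $(w,y)\mapsto y$ has Lebesgue density
  $(-2\pi)^{n}\chi_{G(y)}(0)$, where
  $G(y)=\{e\in E:|h_{e}(y)|^{2}\leq t_{e}\}$.
\end{corollary}

\begin{proof}
  We have $\sum_{H}(-1)^{|H|}I^{t}_{H}(y)=\chi_{G(y)}(0)$, and the function
  $g$ in Theorem~\ref{thm:DR} is arbitrary.
\end{proof}

\section{Applications}
\label{sec:applications}

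\subsection{The invariance lemma}

When $d=0$ the measure~\eqref{eq:mu} is the angular measure used
in~\cite{KW,MP}, and every $I^{t}_{H}(y)$ equals $1$. The main input to the
proof in~\cite{H} is therefore a special case of Theorem~\ref{thm:DR}.

\begin{corollary}[M\'esz\'aros--Postnikov~\cite{MP}]
  Whatever the radii, the planar polymers of a central essential
  arrangement in $\C^{n}$ have volume $(-2\pi)^{n}\chi_{E}(0)$.
\end{corollary}

\begin{example}
  Let $n\geq2$ and $d=0$, and let $H$ consist of $x_{1},\dots,x_{n}$ and
  $x_{1}+\dots+x_{n}$, with unit radii. For $g=1$ the $n+1$ terms on the
  left of~\eqref{eq:key} are equal. So a planar random walk of $n$ unit
  steps in uniform directions ends within distance $1$ of its start with
  probability $1/(n+1)$. This classical fact was deduced from the
  invariance lemma in~\cite{KW}.
\end{example}

\subsection{Hard spheres and branched polymers}

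Let $\mathcal B_{N}$ be the arrangement of rank $N-1$ with forms
$x_{i}-x_{j}$, $1\leq i<j\leq N$, where $x_{N}=0$, and take unit radii. Its
spanning sets are the connected graphs on $N$ vertices. Its bases are the
spanning trees, and each has $\Delta_{S}=1$. Thus
$\vol(P_{\mathcal B_{N}}(d+2))$ is the volume of branched polymers made of
$N$ spheres in $\R^{d+2}$. By Mayer's expansion~\cite[Chapter~4]{R}, the
pressure of hard spheres of diameter $1$ in $\R^{d}$ at small activity $z$
is $\sum_{N\geq1}p^{(d)}_{\mathcal B_{N}}z^{N}/N!$. For $N=1$ both the volume
and the pressure coefficient are taken to be $1$. Theorem~\ref{thm:DR}
gives
\[
  \sum_{N\geq1}\frac{z^{N}}{N!}\,p^{(d)}_{\mathcal B_{N}}
  =-2\pi\sum_{N\geq1}\frac{1}{N!}\Big(-\frac{z}{2\pi}\Big)^{N}
  \vol(P_{\mathcal B_{N}}(d+2)),
\]
which is the Brydges--Imbrie formula~\cite{BI} as an identity of power
series.

\end{document}
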